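\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\sec}{\mathbb{S}ec}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{Criterion}{Osculating criterion}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Non-secant defectivity without osculating projections]{Non-secant defectivity of Grassmannians and Segre-Veronese varieties without osculating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first part of Rischter's thesis gives bounds for the non-defectivity of Grassmannians and Segre-Veronese varieties, deduced from a general criterion on osculating projections. We give short proofs of both bounds, in their whole range, from Terracini's lemma and linear algebra. The general criterion turns out to be false as stated. We give a five-dimensional counterexample, and we prove the criterion under an additional independence hypothesis.
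\end{abstract}

\keywords{Secant varieties, secant defect, Grassmannians, Segre-Veronese varieties, osculating spaces}

\maketitle

\section*{Introduction}

Let $X\subset\P^N$ be an irreducible non-degenerate complex variety. Its \textit{$h$-secant variety} $\sec_h(X)$ is the closure of the set of points lying in the span of $h$ points of $X$. A count of parameters gives
$$\dim\sec_h(X)\leq\min\{h(\dim X+1)-1,\,N\},$$
and $X$ is called \textit{$h$-defective} when the inequality is strict. Alexander and Hirschowitz classified the defective Veronese varieties \cite{AH95}. For Grassmannians there is a conjectural classification \cite{BDdG07}, and Segre-Veronese varieties are understood, for instance, when all degrees are at least three \cite{ABGO24}.

This paper concerns the main results of Part I of Rischter's thesis \cite{Ri17}, obtained with Araujo and Massarenti \cite{MR19}, \cite{AMR19}. For $m\geq 2$ and $a\geq 0$, let $g_m(a)$ be the number obtained by reading the binary digits of $a$ in base $m$. The function $h_m$ of \cite{Ri17} is
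$$h_m(k)=g_m\big(\lfloor (k+1)/2\rfloor\big),$$
and we use the same formula to set $h_m(-1)=0$. We give new proofs of the following two theorems, which are \cite[Theorems 3.5.1 and 4.5.1]{Ri17}.

\begin{MainTheorem}\label{thmA}
Let $\G(r,n)$ be the Grassmannian of $r$-planes in $\P^n$ in its Pl\"ucker embedding, with $r\geq2$ and $n\geq 2r+1$, and put $\alpha=\lfloor\frac{n+1}{r+1}\rfloor$. Then $\G(r,n)$ is not $(h+1)$-defective in each of these cases:
\begin{itemize}
\item[(i)] $n\geq r^2+3r+1$ and $h\leq\alpha h_\alpha(r-1)$;
\item[(ii)] $n<r^2+3r+1$, $r$ even, and $h\leq(\alpha-1)h_\alpha(r-1)+h_\alpha(n-2-\alpha r)$;
\item[(iii)] $n<r^2+3r+1$, $r$ odd, and $h\leq(\alpha-1)h_\alpha(r-2)+h_\alpha(\min\{n-3-\alpha(r-1),r-2\})$.
\end{itemize}
\end{MainTheorem}

\begin{MainTheorem}\label{thmB}
Let $X$ be $\P^{n_1}\times\dots\times\P^{n_r}$ embedded by $\mathcal O(d_1,\dots,d_r)$, where $r\geq1$, $1\leq n_1\leq\dots\leq n_r$, all $d_i\geq1$, and $d=d_1+\dots+d_r\geq2$. Then $X$ is not $h$-defective for
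$$h\leq n_1h_{n_1+1}(d-2)+1.$$
\end{MainTheorem}

In \cite{Ri17} both are deduced from the following statement, whose terms are recalled in Section \ref{secosc}.

\begin{Criterion}[{\cite[Theorem 2.4.1]{Ri17}}]
Suppose that $X$ has $m$-osculating regularity and strong $2$-osculating regularity, and that its projection from the span of general osculating spaces of orders $k_1,\dots,k_l\geq1$ is generically finite. Then $X$ is not $h$-defective for $h\leq h_m(k_1)+\dots+h_m(k_l)+1$.
\end{Criterion}

We cannot prove this statement at full strength, because it is false.

\begin{MainTheorem}\label{thmC}
There is an $11$-defective fivefold $X\subset\P^{135}$ which satisfies the hypotheses of the osculating criterion with $m=5$, $l=2$ and $k_1=k_2=3$. For these values $h_m(k_1)+h_m(k_2)+1=11$.
\end{MainTheorem}

In Theorem \ref{corrected} we prove the criterion when the osculating spaces involved are linearly independent. Our proofs of Theorems \ref{thmA} and \ref{thmB} use no form of it. They also avoid the work needed in \cite{Ri17} to check its hypotheses: the computation of higher osculating spaces, the birationality of the projections from them, and four degeneration arguments resting on binomial determinants. For Theorem \ref{thmA} we write down points with independent tangent spaces, all but at most one of them coordinate points. For Theorem \ref{thmB} we place the points on a diagonal of the product, where a dimension count is enough.

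Two of our tools are borrowed. The use of coordinate points of Grassmannians goes back to Catalisano, Geramita and Gimigliano \cite{CGG05}, and its link with codes is found in \cite{BDdG07} and \cite{AOP12}. The dimension count, Lemma \ref{stationary}, is the stationarity argument of \AA dlandsvik \cite{Ad88} and Nenashev \cite{Ne17}, in the form given by Taveira Blomenhofer and Casarotti \cite{BC23}.

The paper \cite{BC23} is the closest earlier work, and the shortest route we know to bounds of this kind. It shows that an invariant variety in an irreducible representation is not $h$-defective for $h\leq\frac{N+1}{\dim X+1}-(\dim X+1)$. This is far stronger than Theorems \ref{thmA} and \ref{thmB} in many large cases, but it implies neither. For example, it is empty for $\G(2,n)$ with $n\leq40$, for $\G(4,9)$, and for the Segre variety $\P^n\times\P^n\times\P^M$ with $M$ large. The explicit configurations and the passage to a diagonal are what let us reach every case.

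Section \ref{secsec} collects the preliminary lemmas, and Section \ref{secosc} treats the osculating criterion. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{secgr} and \ref{secsv}, which do not depend on Section \ref{secosc}.

\section{Secant varieties}\label{secsec}

Write $\P^N=\P(E)$. For a smooth point $p\in X$, let $T_p\subset E$ be the cone over the embedded tangent space. Subspaces of $E$ are \textit{independent} if their sum is direct. The only result on secant varieties that we quote is Terracini's lemma.

\begin{Lemma}[\cite{Te11}]\label{terracini}
For general $p_1,\dots,p_h\in X$ we have $\dim\sec_h(X)+1=\dim(T_{p_1}+\dots+T_{p_h})$.
\end{Lemma}

Independence of tangent spaces is an open condition. So a single set of $H$ smooth points with independent tangent spaces shows that $X$ is not $h$-defective for any $h\leq H$. Dually, the tangent spaces are independent exactly when linear forms on $E$, restricted to $X$, attain arbitrary $1$-jets at the points.

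For a proper subspace $\Lambda\subset E$, the differential at $q\notin\P(\Lambda)$ of the projection of $X$ from $\Lambda$ has kernel isomorphic to $\Lambda\cap T_q$. Hence
\begin{equation}\label{proj}
\text{the projection from $\Lambda$ is generically finite}\iff\Lambda\cap T_q=0\text{ for general }q\in X.
\end{equation}

The next proof is that of \cite[Section 3]{BC23}, except that at the end we add up the increments.

\begin{Lemma}\label{stationary}
Let $X\subset\P(E)$ have dimension $n$ and be preserved by a group acting irreducibly on $E$. If $(n+1)(h-1+\frac n2)<\dim E$, then $h$ general tangent spaces of $X$ are independent.
\end{Lemma}

\begin{proof}
Take general points $q,p_1,p_2,\dots$ and put
$$S_j=T_{p_1}+\dots+T_{p_j},\qquad K(p_1,\dots,p_j)=S_j\cap T_q,\qquad c_j=\dim(S_j\cap T_q).$$
The sequence $c_j$ is non-decreasing, and $\dim S_{j+1}-\dim S_j=n+1-c_j$.

We claim that $0<c_j=c_{j+1}$ forces $S_j=E$. In this case $K(p_1,\dots,p_j)$ and $K(p_2,\dots,p_{j+1})$ both equal $K(p_1,\dots,p_{j+1})$, by dimension. Shifting $j$ times gives $K(p_1,\dots,p_j)=K(p_{j+1},\dots,p_{2j})$. Fixing $q,p_1,\dots,p_j$, we obtain a non-zero vector which lies in $T_{x_1}+\dots+T_{x_j}$ for all $(x_1,\dots,x_j)$ in some dense open subset of $X^j$. The vectors with this property form an invariant subspace, which must be $E$. This proves the claim.

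If $h$ general tangent spaces are dependent, then $c_{h-1}>0$. From $j=h-1$ on, the increments $n+1-c_j$ are therefore at most $n$, and they decrease strictly until $S_j=E$. So $\dim E\leq(h-1)(n+1)+n+(n-1)+\dots+1$, against the hypothesis.
\end{proof}

The function $g_m$ is increasing and satisfies
\begin{equation}\label{rec}
g_m(2a)=m\,g_m(a),\qquad g_m(2a+1)=m\,g_m(a)+1,\qquad g_2(a)=a.
\end{equation}
The following estimates serve only to compare our counts with the bounds in Theorems \ref{thmA} and \ref{thmB}.

\begin{Lemma}\label{numbers}
Let $m\geq2$ and $a\geq1$. Then
\begin{itemize}
\item[(a)] $g_m(a)\leq\binom{m+a-2}{a-1}\leq m^{a-1}$;
\item[(b)] $m(m-1)\big(g_m(a)+\frac12\big)<\binom{m+2a}{2a+1}$, unless $m=3$ and $a\in\{2,4\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Both $g_m(a)$ and $g_m(a)+\frac12$ are polynomials in $m$ with non-negative coefficients, of degree $\lambda=\lfloor\log_2a\rfloor$. Passing from $m$ to $m+1$ multiplies each of them by at most
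$$\Big(1+\frac1m\Big)^\lambda\leq1+\frac{2^\lambda-1}{m}\leq\frac{m+a-1}{m}.$$
The first inequality in (a) follows by induction from $m=2$. The second compares monomials with words of length $a-1$ in $m$ letters.

For $m=2$, part (b) reads $2a+1<2a+2$. For $m=3$ it reads $6g_3(a)<2a^2+5a$. This holds for $a=1,3,5,8$, where $g_3(a)=1,4,10,27$. By \eqref{rec} it passes from $a\geq3$ to $2a$, and from even $a$ to $a+1$, so it holds for all $a\neq2,4$. For $a=2,4$ we start instead at $m=4$, where (b) reads $54<56$ and $198<220$. Finally, passing from $m\geq3$ to $m+1$ multiplies the left side of (b) by at most $\frac{(m+1)(m+a-1)}{(m-1)m}$ and the right side by $\frac{m+2a+1}{m}$. The second factor minus the first is $\frac{a(m-3)}{m(m-1)}\geq0$.
\end{proof}

\section{Secant defectivity via osculating projections}\label{secosc}

In this section we prove Theorem \ref{thmC} and then repair the criterion. The \textit{$k$-osculating space} $T^k_p\subset E$ at a smooth point $p$ is the common kernel of the linear forms which vanish on $X$ to order at least $k+1$ at $p$. Thus $T^1_p=T_p$.

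\begin{Definition}[{\cite[Section 2.3]{Ri17}}]
The variety $X$ has \textit{$m$-osculating regularity} if, for general $p_1,\dots,p_m$ and every $k\geq0$, there are a smooth irreducible curve $C$ and morphisms $\gamma_2,\dots,\gamma_m\colon C\to X$, with $\gamma_j(t_0)=p_1$ and $\gamma_j(t_\infty)=p_j$, such that
$$\lim_{t\to t_0}\big(T^k_{p_1}+T^k_{\gamma_2(t)}+\dots+T^k_{\gamma_m(t)}\big)\subset T^{2k+1}_{p_1}.$$
It has \textit{strong $2$-osculating regularity} if, for general $p,q$ and all $k_1,k_2\geq0$, there is such a morphism $\gamma$, with $\gamma(t_0)=p$ and $\gamma(t_\infty)=q$, for which
$$\lim_{t\to t_0}\big(T^{k_1}_p+T^{k_2}_{\gamma(t)}\big)\subset T^{k_1+k_2+1}_p.$$
The limits are taken in a Grassmannian of $E$.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{thmC}]
Consider the space of polynomials on $\C^5$
$$V=\C[x_1,x_2,x_3,x_4]_{\leq5}\ \oplus\ y\cdot\C[x_1,x_2]_{\leq3},\qquad\dim V=126+10=136.$$
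Evaluation embeds $\C^5$ in $\P(V^*)$, since $V$ contains $1$ and the coordinates. Let $X$ be the closure of the image.

\smallskip
\textit{$X$ is $11$-defective.} For $p\in\C^5$, the functional $f\mapsto\partial_yf(p)$ is a non-zero element of $T_p$. All these functionals lie in the $10$-dimensional annihilator of $\C[x_1,\dots,x_4]_{\leq5}$. So any eleven such tangent spaces are dependent, and Lemma \ref{terracini} gives $\dim\sec_{11}(X)<65=\min\{65,135\}$.

\smallskip
The space $V$ is spanned by a set of monomials closed under taking divisors, so it is invariant under translations. To check regularity we may therefore put the first point at the origin. We move every other point $p$ along the line $t\mapsto tp$. The space $T^K_0$ is cut out by the monomials of $V$ of degree greater than $K$. Hence a family of subspaces $\Lambda_t$ has its limit in $T^K_0$ as soon as each such monomial is a limit, for $t\to0$, of polynomials $f_t\in V$ vanishing on $\Lambda_t$.

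\smallskip
\textit{$X$ has $5$-osculating regularity.} For $k\geq2$ there is nothing to prove, as $V$ has no monomial of degree greater than $5$. For $k=0,1$, the elements of $V$ of degree at most $2k+1$ attain arbitrary $k$-jets at five general points $p_1=0,p_2,\dots,p_5$. For $k=0$, use affine functions. For $k=1$, first prescribe the five values of $\partial_y$ by a polynomial in $y\cdot\C[x_1,x_2]_{\leq2}$. Then adjust the values and the $x$-derivatives by the cubics $z_i^2z_j$, where $z_1,\dots,z_5$ are the barycentric coordinates on $\C^4$ defined by the projections of the five points.

Given a monomial $\mu\in V$ of degree $e>2k+1$, choose $u\in V$ of degree at most $2k+1$ with the same $k$-jets as $\mu$ at the $p_j$. Then $f_t=t^e(\mu-u)(x/t,y/t)$ lies in $V$, vanishes to order at least $k+1$ at every $tp_j$, and tends to $\mu$.

\smallskip
\textit{$X$ has strong $2$-osculating regularity.} Rescaling $x_1$ and subtracting multiples of $x_1$ from the other coordinates preserves $V$. So we may assume $p=0$ and $q=(1,0,0,0,0)$. Let $x_1^i\nu\in V$ be a monomial of degree at least $k_1+k_2+2$, with $\nu$ not involving $x_1$, and put $c=\max\{0,k_2+1-\deg\nu\}\leq i$. Then
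$$f_t=x_1^{i-c}(x_1-t)^c\,\nu\in V$$
vanishes to order at least $k_1+1$ at $0$ and at least $k_2+1$ at $tq$, and it tends to $x_1^i\nu$.

\smallskip
\textit{The projection from $T^3_p+T^3_q$ is birational.} In the same coordinates, the elements
$$x_2^4,\quad x_2^4x_1,\quad x_2^5,\quad x_2^4x_3,\quad x_2^4x_4,\quad x_2^3y$$
of $V$ vanish to order at least $4$ at $p$ and at $q$. Their ratios generate $\C(x_1,\dots,x_4,y)$.

\smallskip
Since $h_5(3)=g_5(2)=5$, the theorem follows.
\end{proof}

\begin{Remark}
The argument in \cite{Ri17} collides several groups of points, and assumes that the limit of the total span lies in the sum of the osculating spaces containing the separate limits. This can fail when those spaces overlap, even in the setting of Theorem \ref{thmB}. For $\P^2$ embedded by quintics, it would degenerate the sum of six general tangent spaces, of dimension $18$, into $T^3_p+T^3_q$, of dimension $10+10-3=17$.
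\end{Remark}

When the sums are direct, the degeneration of \cite{MR19} and \cite{Ri17} is valid, and it reduces to the openness of independence.

\begin{Theorem}\label{corrected}
In addition to the hypotheses of the osculating criterion, assume that
\begin{itemize}
\item[(a)] general osculating spaces of orders $k_1,\dots,k_l$ are independent;
\item[(b)] $m$ general osculating spaces of order $k$ are independent whenever $3\leq2k+1\leq\max_jk_j$.
\end{itemize}
Then $X$ is not $h$-defective for $h\leq h_m(k_1)+\dots+h_m(k_l)+1$.
\end{Theorem}

\begin{proof}
Call a list of orders \textit{free} if osculating spaces of these orders at general points are independent. By (a) and \eqref{proj}, the list $(k_1,\dots,k_l,1)$ is free. Repeatedly replace an entry $K\geq2$ according to the rules
$$2j\ \to\ 2j-1,\qquad 4j-1\ \to\ \underbrace{2j-1,\dots,2j-1}_{m},\qquad 4j+1\ \to\ 4j-1,\,1.$$
The first rule clearly preserves freeness. In the other two, the new spaces are independent of each other, by (b) in one case and because $(K,1)$ is free in the other. By regularity their sum moves in a family whose limit lies in $T^K_p$. This limit meets the sum of the remaining spaces in $0$, hence so does the general member of the family. Thus the new list is free.

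By \eqref{rec}, no rule changes the sum of $h_m$ over the list. Entries are replaced by smaller ones, so we end with a free list of $\sum_jh_m(k_j)+1$ ones.
\end{proof}

The variety of Theorem \ref{thmC} satisfies (b), so (a) cannot be dropped.

\section{Secant defectivity of Grassmannians}\label{secgr}

In this section we prove Theorem \ref{thmA}. Put $k=r+1$ and write $n+1=\alpha k+\rho$, with $\alpha\geq2$ and $0\leq\rho\leq r$. For a $k$-subset $I\subset\{0,\dots,n\}$, let $e_I\in\bigwedge^k\C^{n+1}$ be the corresponding basis vector and $p_I$ the dual Pl\"ucker coordinate. The Leibniz rule gives
\begin{equation}\label{tangent}
T_{e_I}=\langle e_J\ :\ |J\cap I|\geq k-1\rangle.
\end{equation}
Call a family of $k$-subsets a \textit{code} if any two of them share at most $k-3$ elements. No $e_J$ occurs in \eqref{tangent} for two members of a code, so the tangent spaces at the points of a code are independent.

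\begin{Lemma}\label{code}
Let $r\geq4$ and $a=\lfloor r/2\rfloor$. There is a code with $\alpha^a$ members, and there is one with $\alpha^a+2$ members if $(r,n)\neq(4,9)$.
\end{Lemma}

\begin{proof}
Arrange $\alpha k$ of the indices in an array with $k$ rows, and with columns labelled by $\Z/\alpha$. A word in $(\Z/\alpha)^k$ selects one cell in each row, hence a $k$-subset. Take the $\alpha^a$ words
$$(c_1,\dots,c_a,\ c_1,\dots,c_a,\ c_1+\dots+c_a),\qquad c\in(\Z/\alpha)^a,$$
followed by a $0$ if $k=2a+2$. Changing exactly one $c_i$ changes three letters, and changing more changes at least four. So these words form a code.

Now read the array row by row, and add the set of the first $k$ cells and the set of the last $k$ cells. These sets are disjoint, and each meets $\lceil k/\alpha\rceil$ rows. Since $\lceil k/\alpha\rceil\leq k-3$ unless $(k,\alpha)=(5,2)$, we still have a code. If $(k,\alpha)=(5,2)$ and $n>9$, fix an index outside the array. Add instead the first two rows with this index, and the last two rows with this index.
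\end{proof}

For $r=2$ we need one point which is not a coordinate point.

\begin{Lemma}\label{planes}
If $r=2$ and $\alpha+\rho\geq4$, then $\alpha+1$ general tangent spaces are independent.
\end{Lemma}

\begin{proof}
Split the indices into triples $I_1,\dots,I_\alpha$ and $\rho$ singletons, and call a set \textit{transversal} if it meets each of these blocks at most once. By \eqref{tangent}, the coordinates $p_J$ with $J$ transversal vanish on $T_{e_{I_1}}\oplus\dots\oplus T_{e_{I_\alpha}}$. By \eqref{proj}, it suffices to show that their ratios determine a $3$-dimensional subspace $U\subset\C^{n+1}$ with no zero Pl\"ucker coordinate.

For each transversal $4$-set $B$, these ratios determine the linear equation $\sum_{i\in B}\pm p_{B\setminus\{i\}}(U)\,x_i=0$ of $U$. Fix one such set $B_0$. For each $i\notin B_0$, exchange a member of $B_0$ for $i$ so as to get a transversal set $B_i$. Among the $n-2$ equations given by $B_0$ and the $B_i$, only that of $B_i$ involves $x_i$. So they are independent, and they cut out $U$.
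\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $a=\lfloor r/2\rfloor$. In each case the largest value of $h+1$ has the form
$$H=(\alpha-1)g_\alpha(a)+g_\alpha(b)+1,\qquad 0\leq b\leq2a-1.$$
Indeed, $b=a$ in (i) and $b\leq a$ in (iii). In (ii) we have $\alpha\leq r+1$, so $b=\lfloor(\alpha+\rho-2)/2\rfloor\leq r-1=2a-1$. We exhibit $H$ independent tangent spaces.

If $r\geq4$, then \eqref{rec} and Lemma \ref{numbers}(a) give $g_\alpha(a)\leq\alpha^{a-1}$ and $g_\alpha(b)\leq\alpha g_\alpha(a-1)+1\leq\alpha^{a-1}+1$. Hence $H\leq\alpha^a+2$, while $H=3<\alpha^a$ for $(r,n)=(4,9)$. Lemma \ref{code} applies.

If $r=3$, then $H\leq\alpha+1$. For $n=7$ we have $H=2$, and two disjoint $4$-sets form a code. For $n\geq8$ we have $3(\alpha+1)\leq n+1$, and the $\alpha+1$ sets $\{3i,3i+1,3i+2,3i+3\}$, read modulo $3(\alpha+1)$, form a code.

If $r=2$, then again $H\leq\alpha+1$, and Lemma \ref{planes} applies when $\alpha+\rho\geq4$. Otherwise we are in case (ii) with $b=0$. Then $H=\alpha$, and $\alpha$ disjoint triples form a code.
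\end{proof}

\section{Secant defectivity of Segre-Veronese varieties}\label{secsv}

In this section we prove Theorem \ref{thmB}. Put $n=n_1$, let $x_{i,0},\dots,x_{i,n_i}$ be the coordinates of the $i$-th factor, and identify $\P^n$ with the subspace of that factor where $x_{i,j}=0$ for $j>n$. A partition of the factors into $s$ groups defines a \textit{diagonal} $Y\cong(\P^n)^s$ of $X$. It consists of the points whose components lie in $\P^n$ and agree within each group. For $s=1$ we get the \textit{small diagonal}, which is contained in all the others.

Looking at monomials, one sees that the forms of a given multidegree on $X$ restrict onto all forms of the corresponding multidegree on $Y$. So $Y$, in its span, is a Segre-Veronese variety of total degree $d$. This span is an irreducible representation of $GL_{n+1}^s$, and Lemma \ref{stationary} applies to $Y$.

\begin{Lemma}\label{diagonal}
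Let $d\geq3$ and $h\leq\binom{n+d-2}{n}$. If $h$ general tangent spaces of a diagonal $Y$ are independent, then so are $h$ general tangent spaces of $X$.
\end{Lemma}

\begin{proof}
Take general $p_1,\dots,p_h\in Y$. By hypothesis, forms of multidegree $(d_1,\dots,d_r)$ attain arbitrary $1$-jets along $Y$ at these points. It remains to show that those vanishing on $Y$ attain arbitrary conormal vectors there.

The conormal spaces of $Y$ are spanned by the differentials of its equations. These are the coordinates $x_{i,j}$ with $j>n$, and the $2\times2$ minors formed from two factors in the same group. Such an equation $f$ has degree at most one in each factor and total degree at most two. The forms $G$ of complementary multidegree have total degree at least $d-2$. Their restrictions to the small diagonal, and hence to $Y$, span a space of dimension at least $\binom{n+d-2}{n}\geq h$. As the points are general in $Y$, for each $i$ some $G$ is non-zero at $p_i$ and vanishes at the other points. The $1$-jet of $fG$ is $G(p_i)\,df$ at $p_i$ and zero at the other points.
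\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $d=2$ the bound is $h\leq1$, so assume $d\geq3$. Put $a=\lfloor(d-1)/2\rfloor$ and $m=n+1$. The largest value of $h$ is $H=n\,g_m(a)+1$. By \eqref{rec} and Lemma \ref{numbers}(a),
$$H\leq g_m(2a)\leq\binom{n+2a-1}{n}\leq\binom{n+d-2}{n}.$$
By Lemma \ref{diagonal}, it suffices to find a diagonal with $H$ independent tangent spaces. For the small diagonal, the hypothesis of Lemma \ref{stationary} is
$$m(m-1)\Big(g_m(a)+\frac12\Big)<\binom{n+d}{n}.$$
Since $d\geq2a+1$, this follows from Lemma \ref{numbers}(b) unless $n=2$ and $d\in\{5,6,9,10\}$. For $n=2$ and $d=6,10$ it reads $21<28$ and $57<66$. Two cases are left.

\smallskip
\textit{The case $n=2$, $d=5$, $H=7$.} In the small diagonal $\P^2$, take the six intersection points $p_1,\dots,p_6$ of four general lines, and a point $p_7$ off the lines. For $i\leq6$, let $G_i$ be the square of the product of the two lines missing $p_i$. Let $G_7$ be the product of the four lines. Each quartic $G_i$ is non-zero at $p_i$ and singular at every $p_j$ with $j\leq6$ and $j\neq i$. Multiplying the $G_i$ by linear forms, we can prescribe the $1$-jets of a quintic first at $p_1,\dots,p_6$ and then at $p_7$.

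\smallskip
\textit{The case $n=2$, $d=9$, $H=19$.} If $r\geq2$, take a diagonal $\P^2\times\P^2$, of bidegree $(e,9-e)$ with $1\leq e\leq8$. Lemma \ref{stationary} applies to it with $h=19$, because $5\cdot20<135\leq\binom{e+2}{2}\binom{11-e}{2}$. If $r=1$, then $\dim E=55>3\cdot18$, so $18$ general tangent spaces are independent by Lemma \ref{stationary}. They span a hyperplane of $E$, and therefore $19$ general tangent spaces span $E$. In both situations $X$ is not $h$-defective for $h\leq19$.
\end{proof}

\end{document}
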